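\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\ph}{{\mathrm{ph}}}
\newcommand{\el}{{\mathrm{el}}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\opsi}{\mathring{\psi}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of Well-Posedness for the Interacting\\
Electron-Photon System in One Space Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Kiessling, Lienert and
Tahvildar-Zadeh that the two-time initial-boundary-value problem for an electron
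and a photon on the line is well-posed. Once a free solution is subtracted, the
Dirac equation for the remainder is a linear ordinary differential equation with
a bounded generator. The boundary condition then becomes one algebraic equation
with exactly one solution. This yields existence and uniqueness together, for
all times. Regularity, continuous dependence and finite propagation speed are
read off from the resulting formula.
\end{abstract}

\section{Introduction and summary of main results}

\begin{quote}\small\it
``We feel that this approach should lead to convenient approximation schemes for
electrodynamics at high energy.''

\hfill ---{\bf J. B. Kogut and D. E. Soper,} \rm preprint of \cite{KS} (1969)
\end{quote}

The approach in question is to use a null coordinate as the time variable. We
apply it here to a toy model of Compton scattering, where it gives the scattered
wave exactly.

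The model is due to Kiessling, Lienert and Tahvildar-Zadeh \cite{KLTZ}. A wave
function of one photon event and one electron event in $\R^{1,1}$ obeys a free
wave equation in each event, and the particles interact through a reflecting
boundary condition where the events coincide. The main theorem of \cite{KLTZ},
Theorem~5.1 there, asserts that this problem is well-posed.

We know of two earlier methods of proof. In \cite{KLTZ} the system is converted
into four Klein--Gordon Cauchy problems, and the configurations are divided into
far and near ones. In the near region one component is found from a Goursat
problem and another by a further integration. The pieces are written out with two
classical Bessel-function representation formulas and then matched along the
interface. Frolov, Leigh and Tahvildar-Zadeh \cite{FLTZ} recast this solution as
a free diagram plus a collision diagram, using the same Cauchy and Goursat
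propagators. The second method is the contraction-mapping argument which Lienert
and Nickel \cite{LN} developed for many-body problems, and which is outlined for
a photon between two electrons in \cite[Appendix~B]{FLTZ}. It iterates the
interacting problem as a whole, and in \cite{LN} it gives $C^1$ solutions under
a second compatibility condition on the data.

Our proof uses the free Dirac equation and one observation: \emph{all} solutions
with vanishing initial data can be listed, before any boundary condition is
imposed. For such a solution causality supplies a null line on which it
vanishes. Integrating from that line eliminates one spinor component, and the
other obeys
\[
\frac{dw}{d\tau}=\frac{\omega^2}{4}\,Vw ,
\]
where $\tau$ is a null coordinate, $\omega=m_\el/\hbar$, and $V$ is the operator
of integration. Since $V$ is bounded on compact squares, the solutions are given
by its exponential. They are parametrized by two arbitrary functions, one living
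on the future half of the boundary and one on the past half. The boundary
condition determines each of them pointwise.

Thus no second-order equation, special function or matching argument is needed,
and there is no fixed-point argument for the interaction. Uniqueness needs no
separate proof. We quote no result about partial differential equations: the
textbook facts on the free equation are proved in Appendix~A.

The ingredients have precedents. Evolution in a null coordinate goes back to
Dirac \cite{Dir}, and the elimination of half of the spinor components is
standard in light-front field theory \cite{KS}. The exponential of $V$ is an
operator form of Riemann's classical solution of the characteristic problem
\cite[Ch.~V]{CH}; see Remark~\ref{rem:bessel}. Lienert \cite{Lie} solved the case
of two massless particles by finding the general solution first and imposing
boundary conditions afterwards. The picture of a free wave plus a collision wave
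appears in \cite{FLTZ}, and our treatment of the photon equation is that of
\cite{KLTZ}. What we add is Proposition~\ref{prop:zero} and the reduction of the
theorem to the algebraic equation \eqref{eq:alg}.

Section 2 writes the model in null coordinates.

Section 3 determines the solutions with vanishing initial data.

Section 4 states and proves the well-posedness theorem.

Section 5 comments on the reach of the method.

Appendix A treats the free Dirac equation. Appendix B, which the proof does not
use, shows that the regularity statement is sharp. In particular, at negative
times the solution generally has a second kink, which is not listed in
\cite{KLTZ}.

\section{Preliminaries}

\subsection{Null coordinates}

On $\R^{1,1}\times\R^{1,1}$ we use the coordinates
\[
p=s_\ph-t_\ph,\qquad q=s_\ph+t_\ph,\qquad a=s_\el-t_\el,\qquad b=s_\el+t_\el .
\]
The set $\sS$ of space-like configurations has the two components
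\[
\sS_1=\{p<a,\ q<b\},\qquad \sS_2=\{p>a,\ q>b\},
\]
the photon being to the left of the electron in $\sS_1$. The coincidence set is
$\sC=\{p=a,\ q=b\}$, and the initial surface is $\{p=q,\ a=b\}$. We also need the
hyperplanes
\[
\sB=\{a=q\},\qquad \sB'=\{b=p\}.
\]
On $\sB'\cap\sS_1$ we have $q<b=p<a$, so both times are negative there.

For $k=0,1$ we write $\|\cdot\|_{k,R}$ for the $C^k$ norm on the cube $[-R,R]^n$
of the appropriate dimension. Constants $C_R$ depend only on $R$ and on the
parameters of the model.

\subsection{The two-time equations and the boundary condition}

Let $\omega=m_\el/\hbar$ and $\mu=i\omega/2$. In the representation of
\cite{KLTZ}, the Dirac equation for a spinor $\chi=(\chi_-,\chi_+)$ is
$(\p_t\pm\p_s)\chi_\mp=-i\omega\chi_\pm$, that is,
\begin{equation}\label{eq:dirac}
\p_b\chi_-=-\mu\chi_+,\qquad \p_a\chi_+=\mu\chi_- .
\end{equation}
We group the four components of the wave function by the photon index, writing
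$\Psi=(\Psi_-,\Psi_+)$ with $\Psi_\pm=(\psi_{\pm-},\psi_{\pm+})$. The equations
$D_\ph\Psi=0$ and $(-i\hbar D_\el+m_\el)\Psi=0$ of \cite{KLTZ} then read
\begin{equation}\label{eq:sys}
\p_q\Psi_-=0,\qquad \p_p\Psi_+=0,\qquad
\Psi_-\text{ and }\Psi_+\text{ satisfy \eqref{eq:dirac} in }(a,b).
\end{equation}
A \emph{solution} of \eqref{eq:dirac} or \eqref{eq:sys} on an open set is a
continuous function for which the displayed derivatives exist and satisfy the
equations.

\begin{rem}
A continuous function that satisfies the equations off finitely many hyperplanes
is a solution. Indeed, the integrated equations hold on coordinate segments that
meet the hyperplanes in finitely many points, hence by continuity on all
coordinate segments. Our uniqueness class therefore contains that of \cite{KLTZ}.
\end{rem}

Given a constant, time-like, future-directed vector $X$ and $\theta\in[0,2\pi)$,
set
\[
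\kappa=e^{i\theta}\sqrt{\frac{X^0+X^1}{X^0-X^1}}\neq0 .
\]
The initial and boundary conditions in $\sS_1$ are
\begin{align}
\Psi(c,c,s,s)&=\opsi(c,s)\qquad\text{for }c<s,\label{eq:ic}\\
\psi_{-+}|_\sC&=\kappa\,\psi_{+-}|_\sC,\label{eq:bc}
\end{align}
where
$u|_\sC(a,b):=\lim_{\varepsilon\downarrow0}
u(a-\varepsilon,b-\varepsilon,a+\varepsilon,b+\varepsilon)$.
In $\sS_2$ the initial data are zero, and \eqref{eq:bc} is imposed with
$\varepsilon\uparrow0$ and with $\bar\kappa$ in place of $\kappa$.

\subsection{The free Dirac equation}

The following standard facts are proved in Appendix~A. The variable $c$ is a
parameter.

\begin{prop}\label{prop:free}
{\rm(a)} Let $I$ be an interval, and let $\chi$ solve \eqref{eq:dirac} on an open
set containing $I\times I$. If $\chi(s,s)=0$ for all $s\in I$, then $\chi=0$ on
$I\times I$.

{\rm(b)} For every $\varphi\in C^1(\R^2;\C^2)$ there is a function
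$U\varphi\in C^1(\R^3;\C^2)$ of $(c,a,b)$ which solves \eqref{eq:dirac} for each
$c$ and satisfies $U\varphi(c,s,s)=\varphi(c,s)$. Moreover,
$\|U\varphi\|_{k,R}\le C_R\|\varphi\|_{k,R}$ for $k=0,1$.
\end{prop}

\section{Two-time wave functions with vanishing initial data}

For continuous $g:\R^2\to\C$ and $\tau\in\R$ define
\[
(Vg)(c,x)=\int_c^x g(c,\sigma)\,d\sigma,\qquad E(\tau)=\exp(-\mu^2\tau V).
\]
The operator $V$ is bounded on $C^0([-R,R]^2)$. It is also bounded on
$C^1([-R,R]^2)$, because $\p_xVg=g$ and $\p_cVg=V\p_cg-g(c,c)$. So the exponential
series converges in operator norm on each of these spaces, and
$E'(\tau)=-\mu^2VE(\tau)$. Define the spinors
\begin{equation}\label{eq:W}
\begin{aligned}
W_+[g](q,a,b)&=\big(E(b-q)g,\ \ \mu VE(b-q)g\big)(q,a),\\
W_-[g](p,a,b)&=\big(-\mu VE(a-p)g,\ \ E(a-p)g\big)(p,b).
\end{aligned}
\end{equation}
If $g\in C^k(\R^2)$ with $k=0$ or $1$, then $W_\pm[g]\in C^k(\R^3)$ and
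\begin{equation}\label{eq:Wbound}
\|W_\pm[g]\|_{k,R}\le C_R\|g\|_{k,R}.
\end{equation}
The operators $V$, $E(\tau)$ and $VE(\tau)$ are \emph{causal}, in the sense that
their value at $(c,x)$ involves $g(c,\sigma)$ only for $\sigma$ between $c$ and
$x$. In particular they preserve the space
\[
Z=\{g\in C^0(\R^2):\ g(c,x)=0\text{ whenever }x\ge c\}.
\]

\begin{prop}\label{prop:zero}
The solutions of \eqref{eq:sys} in $\sS_1$ with vanishing initial data are
precisely the functions $\Psi=(W_-[h],W_+[g])$ with $g,h\in Z$. Their boundary
values are
\begin{equation}\label{eq:trace}
\psi_{-+}|_\sC(a,b)=h(a,b),\qquad \psi_{+-}|_\sC(a,b)=g(b,a).
\end{equation}
\end{prop}

\begin{proof}
These functions are continuous on $\R^4$. They solve \eqref{eq:sys} because
$\p_xV=\mathrm{id}$ and $E'=-\mu^2VE$. Their initial data vanish because $V$ and
$E(\tau)$ preserve $Z$, and \eqref{eq:trace} holds because $E(0)=\mathrm{id}$.

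Conversely, let $\Psi$ be a solution in $\sS_1$ with vanishing initial data. Since
$\p_p\Psi_+=0$ for $p<a$, we have $\Psi_+=\chi(q,a,b)$, where $\chi$ is continuous
on $\{b>q\}$ and solves \eqref{eq:dirac} there. Also $\chi(q,s,s)=0$ for $s>q$.
Proposition~\ref{prop:free}(a) with $I=(q,\infty)$ shows that $\chi=0$ for $a>q$,
and then by continuity for $a=q$. Hence for each $\tau>0$ the function
\[
w(\tau)(q,a):=\chi_-(q,a,q+\tau)
\]
belongs to $Z$. Integrating the second equation of \eqref{eq:dirac} from $a=q$
gives
\[
\chi_+(q,a,q+\tau)=\mu\,\big(Vw(\tau)\big)(q,a).
\]
The first equation of \eqref{eq:dirac}, in integrated form, now says
\[
w(\tau)=w(1)-\mu^2\int_1^\tau Vw(\tau')\,d\tau' .
\]
As $w$ is a continuous curve in each Banach space $C^0([-R,R]^2)$, this is a linear
ordinary differential equation with a bounded generator. Therefore
$w(\tau)=E(\tau)g$ with $g=E(-1)w(1)\in Z$, which means that $\Psi_+=W_+[g]$.

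The substitution $p\leftrightarrow q$, $a\leftrightarrow b$,
$+\leftrightarrow-$ (in all indices), $\mu\to-\mu$ preserves \eqref{eq:sys} and
$\sS_1$, and interchanges the two lines of \eqref{eq:W}. So the same argument
gives $\Psi_-=W_-[h]$ with $h\in Z$.
\end{proof}

\section{The initial-boundary-value problem}

\begin{thm}\label{thm:main}
Let $\opsi$ be a compactly supported $C^1$ function on the closed half-plane
$H=\{s_\ph\le s_\el\}$, with values in $\C^4$, such that
\begin{equation}\label{eq:compat}
\opsi_{-+}(s,s)=\kappa\,\opsi_{+-}(s,s)\qquad\text{for all }s\in\R .
\end{equation}
Then \eqref{eq:sys} has exactly one solution $\Psi$ on all of $\sS$ that satisfies
the initial and boundary conditions of Section~2.2. It has the following
properties.
\begin{enumerate}
\item[\rm(i)] $\Psi$ vanishes in $\sS_2$, extends continuously from $\sS_1$ to
$\overline{\sS}_1$, and is $C^1$ in $\sS_1\setminus(\sB\cup\sB')$.
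\item[\rm(ii)] $\Psi$ depends linearly and continuously on the data: for $k=0,1$,
its derivatives of order at most $k$ are bounded by $C_R\|\opsi\|_{C^k(H)}$ on
the part of $\sS_1\setminus(\sB\cup\sB')$ inside $[-R,R]^4$.
\item[\rm(iii)] For every $T>0$, the first derivatives of $\Psi$ are bounded on
$\{|t_\ph|,|t_\el|\le T\}$, up to $\sB$ and $\sB'$ from either side.
\item[\rm(iv)] For every Cauchy surface $\Sigma\subset\R^{1,1}$, the restriction of
$\Psi$ to $(\Sigma\times\Sigma)\cap\overline{\sS}_1$ has compact support.
\end{enumerate}
\end{thm}

\begin{proof}
{\bf Step 1.} \emph{A free solution.} Extend $\opsi$ to a function $f=(f_-,f_+)$ on
$\R^2$ by the usual reflection \cite{Hes},
\[
f(c,c-y)=3\,\opsi(c,c+y)-2\,\opsi(c,c+2y),\qquad y>0 .
\]
Values and first derivatives match at $y=0$. So $f$ is $C^1$ and compactly
supported, and $\|f\|_{C^k}\le C\|\opsi\|_{C^k(H)}$. By
Proposition~\ref{prop:free}(b),
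\[
\Phi(p,q,a,b):=\big(Uf_-(p,a,b),\ Uf_+(q,a,b)\big)
\]
is a $C^1$ solution of \eqref{eq:sys} on $\R^4$ which satisfies \eqref{eq:ic}. It
misses the boundary condition by
\[
d(a,b):=(\phi_{-+}-\kappa\,\phi_{+-})(a,b,a,b).
\]
The function $d$ is $C^1$, and $d(s,s)=0$ by \eqref{eq:compat}. We write
$\tilde d(c,x)=d(x,c)$.

\medskip
{\bf Step 2.} \emph{Existence and uniqueness.} By Proposition~\ref{prop:zero}, the
solutions of \eqref{eq:sys} and \eqref{eq:ic} in $\sS_1$ are precisely the
functions $\Psi=\Phi+(W_-[h],W_+[g])$ with $g,h\in Z$. For these, the boundary
condition \eqref{eq:bc} reads
\begin{equation}\label{eq:alg}
\kappa\,g(b,a)-h(a,b)=d(a,b)\qquad\text{for all }a,b\in\R .
\end{equation}
The first term on the left vanishes for $a\ge b$, and the second for $a\le b$.
So the only possible solution is
\[
g=\kappa^{-1}\,\one_{\{x<c\}}\,\tilde d,\qquad h=-\one_{\{x<c\}}\,d .
\]
Since $d$ vanishes on the diagonal, these two functions do belong to $Z$ and do
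solve \eqref{eq:alg}. Hence there is exactly one solution in $\sS_1$.

So far we have used only that $\kappa\ne0$. The space reflection
$(p,q,a,b)\mapsto(-q,-p,-b,-a)$, combined with the reversal of both spin indices,
turns the problem in $\sS_2$ into the problem in $\sS_1$ with zero data and with
constant $1/\bar\kappa$. So zero is the only solution in $\sS_2$.

\medskip
{\bf Step 3.} \emph{Regularity and continuous dependence.} The function $\Psi$
found in Step~2 is continuous on $\R^4$, because $g$ and $h$ are continuous. By
causality the cutoffs can be moved outside of $W_\pm$:
\begin{equation}\label{eq:sol}
\boxed{\ \Psi_-=\Phi_--\one_{\{b<p\}}\,W_-[d],\qquad
\Psi_+=\Phi_++\kappa^{-1}\,\one_{\{a<q\}}\,W_+[\tilde d].\ }
\end{equation}
Here $\Phi$, $W_-[d]$ and $W_+[\tilde d]$ are $C^1$ on all of $\R^4$. By
Proposition~\ref{prop:free}(b) and \eqref{eq:Wbound}, their norms
$\|\cdot\|_{k,R}$ are at most $C_R\|\opsi\|_{C^k(H)}$. The cutoffs are locally
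constant off $\sB\cup\sB'$. This proves (i) and (ii).

\medskip
{\bf Step 4.} \emph{Support.} Fix $(p,q,a,b)\in\overline{\sS}_1$. Let $I_\ph$ and
$I_\el$ be the closed intervals with endpoints $p,q$ and $a,b$, and let
$I=I_\ph\cap I_\el$. Suppose that $f=0$ on $I_\ph\times I_\el$. Then $\Phi=0$ on
$I_\ph^2\times I_\el^2$ by Proposition~\ref{prop:free}(a), and so $d=0$ on $I^2$.
If $a<q$, then $p\le a<q\le b$; thus $I=[a,q]$, and $W_+[\tilde d](q,a,b)=0$ by
causality. If $b<p$, then likewise $I=[b,p]$ and $W_-[d](p,a,b)=0$. In every case
\eqref{eq:sol} gives $\Psi(p,q,a,b)=0$.

Choose $r$ with $\operatorname{supp}f\subset[-r,r]^2$. We have shown that $\Psi$
vanishes unless both $I_\ph$ and $I_\el$ meet $[-r,r]$, that is, unless both events
lie in
\[
K=\{(t,s):\ |s|\le r+|t|\}.
\]
Since $K\cap\{|t|\le T\}$ is bounded, (iii) follows from (ii). Finally, a Cauchy
surface $\Sigma$ is the graph of a $1$-Lipschitz function $t(s)$ and meets every
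null line. The functions $s\pm t(s)$ are therefore nondecreasing and onto $\R$, so
$|s|-|t(s)|\to\infty$ as $|s|\to\infty$. Hence $\Sigma\cap K$ is compact, which
proves (iv).
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} is Theorem~5.1 of \cite{KLTZ}, with two points made
explicit.

First, that theorem mentions only $\sB$. Its proof is written for positive times,
where $\sB'$ is absent and the two statements agree. If the data are $C^1$ on the
whole plane and supported in $H$, then $\Psi$ is $C^1$ throughout $\sS_1$, so the
statement with $\sB$ alone holds at all times. For general data on $H$, the set
$\sB'$ cannot be omitted. Both facts follow from Proposition~\ref{prop:kink}.

Second, the bound on the derivatives near $\sB$ is local in time, which is how it
is derived and used in \cite{KLTZ}. A bound uniform in time is false in general;
see Remark~\ref{rem:growth}.
\end{rem}

\begin{rem}\label{rem:bessel}
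To recover a Bessel-function formula, insert
$V^{n+1}g(c,x)=\int_c^x\frac{(x-\sigma)^n}{n!}\,g(c,\sigma)\,d\sigma$ into the
exponential series. In $\sS_1\cap\{a<q\}$ this gives
\[
\psi_{++}-\phi_{++}=-\frac{i\omega}{2\kappa}\int_a^q
J_0\Big(\omega\sqrt{(b-q)(\sigma-a)}\Big)\,d(\sigma,q)\,d\sigma ,
\]
and $\psi_{+-}-\phi_{+-}$ is obtained by applying $\mu^{-1}\p_a$.
\end{rem}

\section{Summary and Outlook}

By \eqref{eq:sol}, the interacting wave function is a free wave plus two further
free waves, each cut off along a hyperplane on which it vanishes. One of them is
reflected at positive times, and the other at negative times.

The boundary condition is algebraic because the photon is massless and meets only
one electron, so that a reflected photon never returns. For two massive
particles, or for a photon between two electrons as in \cite{FLTZ}, repeated
collisions occur. One would then expect an integral equation on the coincidence
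set in place of \eqref{eq:alg}. We have not investigated whether this shortens
the proofs in those cases.

\appendix
\bigskip
\centerline{\bf\large APPENDIX}

\section{The Cauchy problem for the free Dirac equation}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
We integrate along characteristics, as in \cite[Ch.~V]{CH}, and suppress $c$.
Equation \eqref{eq:dirac} with $\chi(s,s)=\varphi(s)$ is equivalent to
$\chi=\chi^0+L\chi$, where
\[
\chi^0(a,b)=\big(\varphi_-(a),\varphi_+(b)\big),\qquad
L\chi(a,b)=-\mu\int_a^b\big(\chi_+(a,\sigma),\ \chi_-(\sigma,b)\big)\,d\sigma .
\]
For a compact interval $I$ and $a,b\in I$, induction gives, in the maximum norm of
$\C^2$,
\[
|L^n\chi(a,b)|\le\frac{|\mu|^n|b-a|^n}{n!}\,\sup_{I\times I}|\chi| .
\]
If $\varphi=0$ on $I$, then $\chi=L^n\chi\to0$ on $I\times I$. Exhausting a general
interval by compact ones proves (a).

For (b), set $U\varphi=\chi=\sum_{n\ge0}L^n\chi^0$. This series converges uniformly
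on cubes. So does the series of $c$-derivatives, since $L$ commutes with $\p_c$.
The derivatives $\p_b\chi_-$ and $\p_a\chi_+$ are given by \eqref{eq:dirac}. Using
them to differentiate $\chi=\chi^0+L\chi$, we obtain the remaining two:
\begin{equation}\label{eq:der}
\begin{aligned}
\p_a\chi_-&=\varphi_-'(a)+\mu\varphi_+(a)-\mu^2\int_a^b\chi_-(a,\sigma)\,d\sigma,\\
\p_b\chi_+&=\varphi_+'(b)-\mu\varphi_-(b)+\mu^2\int_a^b\chi_+(\sigma,b)\,d\sigma .
\end{aligned}
\end{equation}
All of these expressions are continuous in $(c,a,b)$ and obey the stated bounds.
\end{proof}

\section{Sharpness of the regularity statement}

Below, $\p_1$ and $\p_2$ are the derivatives in the first and second argument.

\begin{prop}\label{prop:kink}
In the setting of Theorem~\ref{thm:main}, let
\[
\delta(s)=\big(\p_1\opsi_{-+}-\kappa\,\p_2\opsi_{+-}
+\mu\,\opsi_{--}-\mu\kappa\,\opsi_{++}\big)(s,s).
\]
If $\delta\equiv0$, then $\Psi\in C^1(\sS_1)$. Otherwise the first derivatives of
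$\Psi$ jump at some points of $\sB\cap\sS_1$ and at some points of
$\sB'\cap\sS_1$.
\end{prop}

\begin{proof}
All the functions $V^nd$ and $V^n\tilde d$, $n\ge0$, vanish on the diagonal, and
$\p_xV=\mathrm{id}$. So \eqref{eq:W} gives
\begin{align*}
W_+[\tilde d]&=0,& \p_aW_+[\tilde d]&=\big(\p_1d(q,q),\,0\big)&&\text{on }\sB,\\
W_-[d]&=0,& \p_bW_-[d]&=\big(0,\,\p_2d(p,p)\big)&&\text{on }\sB'.
\end{align*}
From \eqref{eq:dirac} and \eqref{eq:der} we get $\p_1d(s,s)=\delta(s)$. Since
$d(s,s)=0$, also $\p_2d(s,s)=-\delta(s)$. The claim now follows from
\eqref{eq:sol}.
\end{proof}

Data that are $C^1$ on the whole plane and supported in $H$ vanish on the diagonal
together with their gradient, so they have $\delta\equiv0$. On the other hand, if
$\opsi_{--}$ is the only nonzero component, then \eqref{eq:compat} holds and
$\delta(s)=\mu\,\opsi_{--}(s,s)$, which need not vanish.

\begin{rem}\label{rem:growth}
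The bound in Theorem~\ref{thm:main}(iii) cannot be made independent of $T$. Let the
only nonzero component of the data be $\opsi_{--}(c,s)=\eta(c)\varphi(s)$, where
$\eta,\varphi\in C^1(\R)$ are supported in $(-3,-1)$ and $[-1,1]$ respectively, and
$\eta(-2)=1$. For $b\ge2$ the point $(-2,0,0,b)$ lies in $\sB\cap\sS_1$, and near it
$\psi_{--}=\phi_{--}$ is $C^1$. The classical formula for the free Dirac propagator
(see e.g.\ \cite[Sec.~5]{KLTZ}) gives, at that point,
\[
\p_{s_\el}\psi_{--}=\varphi'(0)-\int_0^1N_b(\sigma)\varphi'(\sigma)\,d\sigma,\qquad
N_b(\sigma)=\frac\omega2\sqrt{\frac{b-\sigma}{\sigma}}\,
J_1\big(\omega\sqrt{\sigma(b-\sigma)}\big).
\]
The substitution $z=\omega\sqrt{\sigma(b-\sigma)}$ shows that
$\|N_b\|_{L^1(0,1)}\ge\int_0^{\omega\sqrt{b-1}}|J_1(z)|\,dz$, which tends to
infinity with $b$. The restriction of $\varphi'$ to $[0,1]$ can be any continuous
function vanishing at $1$. By the uniform boundedness principle, there is a
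$\varphi$ for which $\p_{s_\el}\psi_{--}$ is unbounded along $\sB$.
\end{rem}

\end{document}
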